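\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\title{A short proof of the limit theorems for time-changed L\'evy processes\\ sampled at hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the law of large numbers and the central limit theorem of Rosenbaum and Tankov for a time-changed L\'evy process observed each time it has moved by $\eps$. Both are read off from one invariance principle for a renewal-reward process. The convergence of exit times and overshoots follows from the selfsimilarity of the limiting stable process. In the pure jump case, the bias is controlled by a contraction argument and by two elementary inequalities for Poisson measures, with no stochastic calculus. The theorems are obtained under their original hypotheses, and the H\"older assumption in the central limit theorem can be weakened.
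\end{abstract}

\section{Introduction}

\noindent High frequency statistics usually deals with processes observed at deterministic times. When the observation times are triggered by the process itself, they carry information, and the limit theory changes. For processes with jumps, such schemes were studied by Rosenbaum and Tankov \cite{rt}. Later work includes applications to discrete hedging \cite{rt2} and a central limit theorem for the quadratic variation under finite jump activity \cite{vz}.\\

\noindent The model of \cite{rt} is $Y_t=X_{S_t}$, where $X$ is a real L\'evy process and $S$ is a continuous nondecreasing process with $S_0=0$. Given $\eps>0$, one observes $Y$ at $T^\eps_0=0$ and at $T^\eps_{i+1}=\inf\{t>T^\eps_i:|Y_t-Y_{T^\eps_i}|\geq\eps\}$, and forms
$$
V^\eps(f)_t=\sum_{i\geq1:\,T^\eps_i\leq t}f\big(\eps^{-1}(Y_{T^\eps_i}-Y_{T^\eps_{i-1}})\big).
$$
The main results of \cite{rt} are a law of large numbers and a functional central limit theorem for $V^\eps(f)$ as $\eps\to0$, when $X$ is close to a strictly $\alpha$-stable process at small scales. We prove both in full, without using any result of \cite{rt}. The original proof is the only earlier one we know of, and our comparisons refer to its version of July 2010.\\

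\noindent The hardest step there is to show that, in the pure jump case, the bias of one observation is $o(\eps^{\alpha/2})$. This is done with two auxiliary processes, two successive changes of probability and an $L^q$ Burkholder-Davis-Gundy estimate at the exit time. Our main observation is that no change of probability at a random time is needed. The bias, as a function of the starting point, is the fixed point of a contraction which involves only a deterministic time interval. It is therefore at most a constant times the total variation distance between $X$ and the stable process on an interval of length $t$ of order $\eps^\alpha$. A comparison of Poisson measures shows that this distance is $o(\sqrt t)$.\\

\noindent The other steps also become shorter. Selfsimilarity replaces the fluctuation theory and the continuity analysis of the exit map in Skorohod space. One geometric bound replaces three separate estimates of exponential moments. Finally, centering with the exact mean gives a single invariance principle which implies both theorems.\\

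\noindent We keep from \cite{rt} the reduction to a renewal process and the idea of treating large jumps separately. In the Brownian case, our bias estimate is their It\^o formula argument with its two test functions merged. The geometric bound goes back to Stein \cite{stein}. It is used for weakly convergent L\'evy processes by Klimsiak, Rozkosz and S{\l}omi\'nski \cite[Section 8]{krs}, who also prove the convergence of exit times and positions for general domains. The Hellinger and total variation inequalities are special cases of known ones \cite{newman,ms,em}, and we include their proofs. Passing from a random walk to a renewal process by a random change of time is classical \cite[Section 14]{bill}.\\

\noindent Section \ref{conv} contains the hypotheses and the scaling limit of $X$, and Section \ref{exit} the results on a single exit. The two theorems are stated in Sections \ref{lln} and \ref{clt}. All proofs are in Section \ref{proofs}.

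\section{The rescaled process and its limit}\label{conv}

\paragraph{Notation} Let $h(x)=-1\vee x\wedge1$. We write $E[e^{iuX_t}]=e^{t\psi(u)}$ with
$$
\psi(u)=-\frac{Au^2}{2}+i\gamma u+\int(e^{iux}-1-iuh(x))\nu(dx).
$$
When a L\'evy measure has a density, both are denoted by the same letter. The rescaled process $X^\eps_t=\eps^{-1}X_{\eps^\alpha t}$ has exponent $\eps^\alpha\psi(u/\eps)$. The symbol $\Rightarrow$ stands for convergence in law in the Skorohod topology, and ucp for convergence in probability, uniformly on compact time intervals. As usual, filtrations are completed and functionals of paths are only required to be universally measurable.

\paragraph{Assumptions} The following hypotheses are those of \cite{rt}.
\begin{itemize}
\item[($\mathbf H$-$\alpha$)] $\nu(x)=g(x)|x|^{-1-\alpha}$, where $g\geq0$ has finite limits $c_\pm$ at $0\pm$ and $c_++c_->0$. We then set $\nu^*(x)=(c_+1_{x>0}+c_-1_{x<0})|x|^{-1-\alpha}$.
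\item[($\mathbf H'$-$\alpha$)] In addition, $c_+c_->0$ and $g(x)-c_\pm=O(|x|^\theta)$ as $x\to0\pm$, for some $\theta>\alpha/2$.
\end{itemize}
Throughout, $X$ satisfies one of the five conditions below. Each specifies an index $\alpha$ and the exponent $\psi^*$ of a L\'evy process $X^*$. When $\int|h|d\nu<\infty$, we put $\gamma_0=\gamma-\int h\,d\nu$.
\begin{enumerate}
\item $\alpha=2$ and $A>0$. Here $\psi^*(u)=-Au^2/2$.
\item $\alpha=1$, $A=0$, $\int|h|d\nu<\infty$ and $\gamma_0\neq0$. Here $\psi^*(u)=i\gamma_0u$.
\item $1<\alpha<2$, $A=0$ and ($\mathbf H$-$\alpha$) holds. Here $\psi^*(u)=\int(e^{iux}-1-iux)\nu^*(dx)$.
\item $\alpha=1$, $A=0$, ($\mathbf H$-$\alpha$) holds with $c_+=c_-$, and $\int_0^1|g(x)-g(-x)|\frac{dx}{x}<\infty$. Here
$$
\psi^*(u)=i\gamma^*u+\int(\cos ux-1)\nu^*(dx),\quad \gamma^*=\gamma-\int_0^\infty\frac{g(x)-g(-x)}{x^2}h(x)dx.
$$
\item $0<\alpha<1$, $A=0$, ($\mathbf H$-$\alpha$) holds and $\gamma_0=0$. Here $\psi^*(u)=\int(e^{iux}-1)\nu^*(dx)$.
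\end{enumerate}
In all cases $X^*$ is not identically zero, and it is selfsimilar: for every $r>0$, $(r^{-1}X^*_{r^\alpha t})_{t\geq0}$ has the same law as $X^*$.

\begin{proposition}\label{scaling}
Along any sequence $\eps\to0$, the processes $X^\eps$ and $X^*$ have versions on a common probability space such that $X^\eps\to X^*$ ucp.
\end{proposition}

\section{First exit time and overshoot}\label{exit}

\paragraph{Convergence} Let $\tau^\eps=\inf\{t\geq0:|X^\eps_t|\geq1\}$ and $\zeta^\eps=X^\eps_{\tau^\eps}$, and define $\tau^*$ and $\zeta^*$ in the same way from $X^*$.

\begin{proposition}\label{exitconv}${}$
\begin{enumerate}
\item There exist $t_0>0$ and $q<1$ with the following property. If $Z=X^*$, or $Z=X^\eps$ with $\eps$ small enough, then for all $|x|<1$ and $k\geq1$ the exit time of $x+Z$ from $(-1,1)$ exceeds $kt_0$ with probability at most $q^k$.
\item For the versions of Proposition \ref{scaling}, $(\tau^\eps,\zeta^\eps)\to(\tau^*,\zeta^*)$ in probability.
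\end{enumerate}
Consequently, $E[(\tau^\eps)^kf(\zeta^\eps)]\to E[(\tau^*)^kf(\zeta^*)]$ for all $k\geq0$ and all bounded continuous $f$.
\end{proposition}

\paragraph{Rate of convergence} By right-continuity, $E[\tau^*]>0$. We set
$$
m_\eps(f)=\frac{E[f(\zeta^\eps)]}{E[\tau^\eps]},\qquad m(f)=\frac{E[f(\zeta^*)]}{E[\tau^*]},
$$
so that $m_\eps(f)\to m(f)$ for bounded continuous $f$. The central limit theorem of \cite{rt} is stated under either of the following hypotheses.
\begin{itemize}
\item[(\textbf{C1})] Condition 1 holds, $\int|h|d\nu<\infty$, and $f$ is bounded and Lipschitz with $f(1)=f(-1)$.
\item[(\textbf{C2})] One of Conditions 3--5 holds together with ($\mathbf H'$-$\alpha$), and $f$ is bounded and continuous. In the case of Condition 3, moreover,
\begin{equation}\label{drift}
\gamma=\int\big(h(x)\nu(x)-x\nu^*(x)\big)dx.
\end{equation}
\end{itemize}

\begin{proposition}\label{bias}
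Under {\rm(\textbf{C1})} or {\rm(\textbf{C2})}, $m_\eps(f)-m(f)=o(\eps^{\alpha/2})$.
\end{proposition}

\section{Law of large numbers}\label{lln}

The first theorem allows arbitrary dependence between $S$ and $X$. With $f=1$, it gives a consistent estimator of the time change.

\begin{theorem}[{\cite[Theorem 1]{rt}}]\label{thlln}
Under any of Conditions 1--5, and for every bounded continuous $f$,
$$
\eps^\alpha V^\eps(f)_t\to m(f)S_t\quad\text{ucp as }\eps\to0.
$$
\end{theorem}

\section{Central limit theorem}\label{clt}

For $f=(f_1,\dots,f_d)$, we understand $V^\eps(f)$, $m_\eps(f)$ and $m(f)$ componentwise. Let $B$ be a centered $d$-dimensional Brownian motion with $E[B_{t,j}B_{t,k}]=tC_{j,k}/E[\tau^*]$, where
$$
C_{j,k}=\mathrm{Cov}\big[f_j(\zeta^*)-m(f_j)\tau^*,\,f_k(\zeta^*)-m(f_k)\tau^*\big].
$$

\begin{theorem}[{\cite[Theorem 2]{rt}}]\label{thclt}
Suppose that $S$ is independent of $X$, and that {\rm(\textbf{C1})} or {\rm(\textbf{C2})} holds for $X$ and each of $f_1,\dots,f_d$. Then
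$$
R^\eps:=\eps^{-\alpha/2}\big(\eps^\alpha V^\eps(f)-m(f)S\big)\Rightarrow B\circ S,
$$
with $B$ independent of $S$.
\end{theorem}

\begin{remark}
In the pure jump case, ($\mathbf H'$-$\alpha$) and \eqref{drift} serve only to verify that
\begin{equation}\label{hell}
\int\big(\sqrt{\nu(x)}-\sqrt{\nu^*(x)}\big)^2dx<\infty\quad\text{and}\quad\psi(u)=\psi^*(u)+\int(e^{iux}-1)(\nu-\nu^*)(x)dx,
\end{equation}
the last integral being absolutely convergent. Theorem \ref{thclt} thus holds under any of Conditions 3--5 together with \eqref{hell}. This allows one-sided jumps, or $g(x)=1+|x|^{\alpha/2}/\log(1/|x|)$ near zero, both of which ($\mathbf H'$-$\alpha$) excludes.
\end{remark}

\noindent Both theorems will be deduced from the next result, in which the centering is exact and neither (\textbf{C1}) nor (\textbf{C2}) is needed. Let $U^\eps(f)$ denote the process $V^\eps(f)$ obtained when $S_t=t$.

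\begin{proposition}\label{renewal}
Under any of Conditions 1--5, and for bounded continuous $f_1,\dots,f_d$, the process $G^\eps_t=\eps^{-\alpha/2}(\eps^\alpha U^\eps(f)_t-m_\eps(f)t)$ satisfies $G^\eps\Rightarrow B$.
\end{proposition}

\section{Proofs}\label{proofs}

We use three textbook results on weak convergence.
\begin{itemize}
\item[(a)] \emph{Skorohod's coupling} \cite[Theorem 15.17]{kall}. If $Z^n$ and $Z$ are L\'evy processes and $Z^n_1\to Z_1$ in law, then they have versions on a common space with $Z^n\to Z$ ucp.
\item[(b)] \emph{Donsker's theorem for arrays} (a case of \cite[Theorem VIII.3.33]{js}). For each $n$, let $(\xi^n_i)_{i\geq1}$ be i.i.d.\ centered vectors, with covariance matrix tending to $C$ and third absolute moments bounded in $n$. Then $n^{-1/2}\sum_{i\leq ns}\xi^n_i$, as a process in $s$, converges in law to a Brownian motion with covariance $sC$.
\item[(c)] \emph{Random change of time} \cite[Section 14]{bill}. If $(Z^n,\Lambda^n)\Rightarrow(Z,\Lambda)$, where $Z$ and $\Lambda$ are continuous and the $\Lambda^n$ are nonnegative and nondecreasing, then $Z^n\circ\Lambda^n\Rightarrow Z\circ\Lambda$.
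\end{itemize}

\subsection{Proof of Proposition \ref{scaling}}

By (a), it suffices to show that $\eps^\alpha\psi(u/\eps)\to\psi^*(u)$ for each $u$.

\paragraph{Conditions 1 and 2} Both cases follow from dominated convergence. In the first, $\eps^2|e^{iux/\eps}-1-iuh(x)/\eps|$ tends to zero and is at most a constant times $x^2\wedge1$. In the second, $\psi(u)=i\gamma_0u+\int(e^{iux}-1)\nu(dx)$ and $\eps|e^{iux/\eps}-1|\leq|ux|\wedge2\eps$.

\paragraph{Conditions 3--5} Let $\phi(y)$ be $e^{iy}-1-iy$, $\cos y-1$ or $e^{iy}-1$, respectively. Fix $\eta\leq1$ such that $g$ is bounded on $\{0<|x|\leq\eta\}$, and write $\psi(u)=\int_{|x|\leq\eta}\phi(ux)\nu(dx)+\rho(u)$. By dominated convergence,
$$
\eps^\alpha\int_{|x|\leq\eta}\phi(ux/\eps)\nu(dx)=\int_{|y|\leq\eta/\eps}\phi(uy)\frac{g(\eps y)}{|y|^{1+\alpha}}dy\to\int\phi(uy)\nu^*(dy).
$$
We have $\rho(u)=O(1+|u|)$ under Condition 3 and $\rho(u)=O(1)$ under Condition 5, so in both cases $\eps^\alpha\rho(u/\eps)\to0$. Under Condition 4,
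$$
\rho(u)=i\gamma^*u+i\int_0^\infty\sin(ux)\frac{g(x)-g(-x)}{x^2}dx+O(1),
$$
and the bound $\eps|\sin(ux/\eps)|\leq|ux|\wedge\eps$ gives $\eps\rho(u/\eps)\to i\gamma^*u$.\qed

\subsection{Proof of Proposition \ref{exitconv}}

\paragraph{Part 1} As $t\to\infty$, $P[|X^*_t|\leq2]=P[|X^*_1|\leq2t^{-1/\alpha}]\to P[X^*_1=0]<1$. Choose $t_0$ and $q$ with $P[|X^*_{t_0}|\leq2]<q<1$. By Proposition \ref{scaling}, $P[|X^\eps_{t_0}|\leq2]\leq q$ for small $\eps$. If $x+Z$ stays in $(-1,1)$ up to time $kt_0$, then the $k$ independent increments $Z_{jt_0}-Z_{(j-1)t_0}$, $j\leq k$, all lie in $[-2,2]$. This has probability at most $q^k$.

\paragraph{Part 2} For $0<\delta<1$, let $a\leq b$ be the first times at which $|X^*|\geq1-\delta$ and $|X^*|\geq1+\delta$. By selfsimilarity,
$$
E[b-a]=\big((1+\delta)^\alpha-(1-\delta)^\alpha\big)E[\tau^*]\to0\quad\text{as }\delta\to0.
$$
Set $\Omega_\delta=\sup_{a\leq t\leq b}|X^*_t-X^*_a|$. By the strong Markov property at $a$, for all $\eta,s>0$,
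$$
P[\Omega_\delta>\eta]\leq P[b-a>s]+P\big[\sup_{t\leq s}|X^*_t|>\eta\big].
$$
Letting $\delta\to0$ and then $s\to0$ shows that $\Omega_\delta\to0$ in probability. Now, for fixed $\delta$, the event $\{\sup_{t\leq b}|X^\eps_t-X^*_t|\leq\delta\}$ has probability tending to one. On this event both $\tau^\eps$ and $\tau^*$ lie in $[a,b]$, so
$$
|\tau^\eps-\tau^*|\leq b-a\quad\text{and}\quad|\zeta^\eps-\zeta^*|\leq\delta+2\Omega_\delta.
$$
Since $\delta$ is arbitrary, Part 2 follows. The convergence of moments follows because, by Part 1, all powers of $\tau^\eps$ are uniformly integrable for small $\eps$.\qed

\subsection{Proof of Proposition \ref{bias}}

Since $E[\tau^\eps]\to E[\tau^*]>0$, we have to show that
\begin{equation}\label{goal}
E[f(\zeta^\eps)-m(f)\tau^\eps]=o(\eps^{\alpha/2}).
\end{equation}

\paragraph{Case (C1)} Here $|\zeta^*|=1$ and $E[\tau^*]=1/A$, so $m(f)=Af(1)$. Also $X^\eps_t=\eps\gamma_0t+\sqrt AW_t+\sum_{s\leq t}\Delta X^\eps_s$ for a standard Brownian motion $W$. Let $v(x)=f(1)x^2$ for $|x|\leq1$ and $v(x)=f(x)$ for $|x|\geq1$. This function is bounded and Lipschitz. Apply It\^o's formula to $f(1)(X^\eps)^2$ on $[0,\tau^\eps]$ and add $v(\zeta^\eps)-f(1)(\zeta^\eps)^2$ to both sides:
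$$
f(\zeta^\eps)-m(f)\tau^\eps=2f(1)\int_0^{\tau^\eps}X^\eps_s\big(\eps\gamma_0ds+\sqrt AdW_s\big)+\sum_{s\leq\tau^\eps}\big(v(X^\eps_s)-v(X^\eps_{s-})\big).
$$
The Brownian integral is centered. By the compensation formula, the expected absolute value of the sum is at most a constant times
$$
E\Big[\sum_{s\leq\tau^\eps}|\Delta X^\eps_s|\wedge1\Big]=\eps E[\tau^\eps]\int(|x|\wedge\eps)\nu(dx)=o(\eps).
$$
Finally, $\int_0^{\tau^\eps}X^\eps_sds$ is bounded by $\tau^\eps$ in absolute value. By Propositions \ref{scaling} and \ref{exitconv}, its mean tends to that of $\int_0^{\tau^*}X^*_sds$, which is zero by symmetry. This proves \eqref{goal}.

\paragraph{Case (C2)} We first check \eqref{hell}. Near zero, $\nu-\nu^*=O(|x|^{\theta-1-\alpha})$ and $(\sqrt\nu-\sqrt{\nu^*})^2\leq(\nu-\nu^*)^2/\nu^*=O(|x|^{2\theta-1-\alpha})$. As $\theta>\alpha/2>\alpha-1$, both integrals in \eqref{hell} converge absolutely. The third characteristic $\gamma^*$ of $X^*$ is $\int(h(x)-x)\nu^*(dx)$ under Condition 3, the stated constant under Condition 4, and $\int h\,d\nu^*$ under Condition 5. In each case the hypotheses say that $\gamma-\gamma^*=\int h(\nu-\nu^*)dx$, which is the identity in \eqref{hell}.

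Write $\|P-Q\|=\sup_F|P(F)-Q(F)|$, and let $D(t)$ be this distance between the laws of $X$ and $X^*$ on $[0,t]$. We show that the left side of \eqref{goal} is $O(D(\eps^\alpha t_0))$, and then that $D(t)=o(\sqrt t)$ as $t\to0$.\\

\noindent\textit{Step 1.}\quad Let $E^\eps$ and $E^*$ denote expectation when the canonical path $\omega$ has the law of $X^\eps$ and of $X^*$. By selfsimilarity, the distance between these two laws on $[0,t_0]$ is $D(\eps^\alpha t_0)$. For $|x|<1$, let $\tau_x$ be the exit time of $x+\omega$ from $(-1,1)$, put
$$
w^\eps(x)=E^\eps[f(x+\omega_{\tau_x})-m(f)\tau_x],
$$
and define $w^*$ likewise. These functions are bounded, by Part 1 of Proposition \ref{exitconv}. The left side of \eqref{goal} is $w^\eps(0)$, while $w^*(0)=0$ by the definition of $m(f)$. For bounded $w$, consider the following functional of the path on $[0,t_0]$:
$$
\Phi_x(w)=f(x+\omega_{\tau_x})1_{\tau_x\leq t_0}-m(f)(\tau_x\wedge t_0)+w(x+\omega_{t_0})1_{\tau_x>t_0}.
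$$
The Markov property at $t_0$ gives $w^\eps(x)=E^\eps[\Phi_x(w^\eps)]$ and $w^*(x)=E^*[\Phi_x(w^*)]$. Moreover $|\Phi_x(w^*)|\leq K:=\|f\|_\infty+|m(f)|t_0+\|w^*\|_\infty$. Hence
\begin{align*}
|w^\eps(x)-w^*(x)|&\leq\big|E^\eps[\Phi_x(w^\eps)-\Phi_x(w^*)]\big|+\big|E^\eps[\Phi_x(w^*)]-E^*[\Phi_x(w^*)]\big|\\
&\leq q\|w^\eps-w^*\|_\infty+2KD(\eps^\alpha t_0).
\end{align*}
Taking the supremum over $x$, we obtain $|w^\eps(0)|\leq2KD(\eps^\alpha t_0)/(1-q)$.\\

\noindent\textit{Step 2.}\quad The laws $\Pi_a$ and $\Pi_b$ of two Poisson measures with integrable intensities $a$ and $b$ satisfy
\begin{equation}\label{poisson}
\|\Pi_a-\Pi_b\|\leq\int|a-b|\quad\text{and}\quad\|\Pi_a-\Pi_b\|^2\leq\int(\sqrt a-\sqrt b)^2.
\end{equation}
For the first bound, let the two measures share a Poisson measure of intensity $a\wedge b$. They then coincide with probability $\exp(-\int|a-b|)$. For the second, $\Pi_a$ has density $e^{-\int a}a(z_1)\cdots a(z_k)/k!$ on configurations of $k$ points. Summing over $k$ gives $\kappa:=\int\sqrt{d\Pi_ad\Pi_b}=\exp(-\frac12\int(\sqrt a-\sqrt b)^2)$, and $\|\Pi_a-\Pi_b\|^2\leq1-\kappa^2$ by the Cauchy-Schwarz inequality.

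For $0<r\leq\infty$, let $P_r$ be the law on $[0,t]$ of the L\'evy process with exponent
$$
\psi^*(u)+\int_{|x|>r}(e^{iux}-1)(\nu-\nu^*)(x)dx.
$$
This is $X^*$ with its jumps larger than $r$ redrawn according to $\nu$, and $P_\infty$ is the law of $X^*$. For $s<r$, the laws $P_s$ and $P_r$ arise by adding to the same L\'evy process an independent compound Poisson process, whose L\'evy density is the restriction to $\{s<|x|\leq r\}$ of $\nu$ and of $\nu^*$ respectively. So, for $0<s<r<\infty$, \eqref{poisson} yields
$$
\|P_\infty-P_s\|\leq\|P_\infty-P_r\|+\|P_r-P_s\|\leq t\int_{|x|>r}|\nu-\nu^*|+\Big(t\int_{|x|\leq r}(\sqrt\nu-\sqrt{\nu^*})^2\Big)^{1/2}.
$$
By \eqref{hell}, the finite-dimensional laws of $P_s$ converge weakly to those of $X$ as $s\to0$. The distance $\|P-Q\|$ is the supremum of $|\int\varphi\,dP-\int\varphi\,dQ|$ over continuous $[0,1]$-valued functions $\varphi$ of finitely many coordinates. The right side above therefore also bounds $D(t)$. Dividing by $\sqrt t$, and letting $t\to0$ and then $r\to0$, we get $D(t)=o(\sqrt t)$. With Step 1, this proves \eqref{goal}.\qed

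\subsection{Proof of Proposition \ref{renewal}}

Put $n=\eps^{-\alpha}$ and $\mu=E[\tau^*]$. Let $\sigma_i$ be the sampling times when $S_t=t$, and let $N_t=\#\{i\geq1:\sigma_i\leq t\}$. By the strong Markov property, the pairs
$$
(\tau_i,\zeta_i)=\big(n(\sigma_i-\sigma_{i-1}),\,\eps^{-1}(X_{\sigma_i}-X_{\sigma_{i-1}})\big)
$$
are independent copies of $(\tau^\eps,\zeta^\eps)$. With $M^\eps_s=n^{-1/2}\sum_{i\leq ns}(f(\zeta_i)-m_\eps(f)\tau_i)$, we have the identity
\begin{equation}\label{identity}
G^\eps_t=M^\eps_{N_t/n}-m_\eps(f)\sqrt n\,(t-\sigma_{N_t}).
\end{equation}
The summands of $M^\eps$ are centered. By Proposition \ref{exitconv}, their covariance matrix tends to $C$ and their third moments are bounded. So (b) gives $M^\eps\Rightarrow M$, a Brownian motion with covariance $sC$.

Next, $\sigma_{[ns]}$ has mean tending to $\mu s$ and variance $O(1/n)$. Since $N_t\geq k$ if and only if $\sigma_k\leq t$, it follows that $N_t/n\to t/\mu$ in probability for each $t$. The convergence is ucp, because $N$ is monotone and the limit is continuous. By (c), the first term in \eqref{identity} converges in law to $(M_{t/\mu})_{t\geq0}$, which has the law of $B$.

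For the second term, fix $T$ and $L>T/\mu$. With probability tending to one, $N_T+1\leq Ln$, and then $0\leq\sqrt n(t-\sigma_{N_t})\leq n^{-1/2}\max_{i\leq Ln}\tau_i$ for all $t\leq T$. This maximum is negligible, since for $\delta>0$
$$
P\big[\max_{i\leq Ln}\tau_i>\delta\sqrt n\big]\leq L\delta^{-3}n^{-1/2}E[(\tau^\eps)^3]\to0.\qed
$$

\subsection{Proof of Theorems \ref{thlln} and \ref{thclt}}

As $S$ is continuous and nondecreasing with $S_0=0$, induction on $i$ shows that $T^\eps_i=\inf\{t:S_t\geq\sigma_i\}$, and that $S_{T^\eps_i}=\sigma_i$ when $T^\eps_i$ is finite. Hence $V^\eps(f)=U^\eps(f)\circ S$, that is,
\begin{equation}\label{final}
\eps^\alpha V^\eps(f)_t-m(f)S_t=\eps^{\alpha/2}G^\eps_{S_t}+\big(m_\eps(f)-m(f)\big)S_t.
\end{equation}
For any $T$, $L$ and $z$,
$$
P\big[\sup_{t\leq T}|G^\eps_{S_t}|>z\big]\leq P[S_T>L]+P\big[\sup_{s\leq L}|G^\eps_s|>z\big],
$$
so by Proposition \ref{renewal} the supremum on the left is bounded in probability as $\eps\to0$. Since $m_\eps(f)\to m(f)$, the right side of \eqref{final} tends to zero ucp. This is Theorem \ref{thlln}.

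Under the hypotheses of Theorem \ref{thclt}, \eqref{final} and Proposition \ref{bias} give $R^\eps-G^\eps\circ S\to0$ ucp. The process $G^\eps$ is a functional of $X$, and so is independent of $S$. Thus $(G^\eps,S)\Rightarrow(B,S)$ with $B$ independent of $S$, and (c) gives $R^\eps\Rightarrow B\circ S$.\qed

\end{document}
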